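# Secret Correlation in Repeated Games with Action-Dependent Monitoring

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minmax of a repeated game is the lowest payoff to which a team of players can hold an opponent. If the opponent monitors the team imperfectly, the team can turn its past play into secret correlation. Gossner and Tomala computed the minmax in 2007, assuming that the opponent's action has no influence on what he observes. We remove this assumption. For a team that observes the actions, and for every monitoring structure of the opponent, we prove that the minmax exists and give a single-letter formula. The proof attaches a variable price to an information constraint of the kind used in empirical coordination. The formula also holds for detectable monitoring and for free monitoring. An example shows that it can fail when monitoring is both costly and hidden.

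## I. Introduction

The minmax of a player is his individually rational level: it bounds his equilibrium payoffs from below and measures the harshest punishment available to the others. Under perfect monitoring it equals the minmax of the stage game. Under imperfect monitoring it can be lower, because the punishers may correlate their actions through events that he has missed. We treat this as a coordination problem, similar to that of Le Treust [1]. There, a joint distribution of actions is tested by the sign of a difference of two information terms, a block-Markov code carries the resource from one block to the next, and the objective is optimized over the distributions that pass the test.

Information constraints for coordination were derived in [2] for networks and in [3] for repeated games. Correlation generated by the play itself was studied in [4], and games with bounded randomness in [5], [6]. The minmax was characterized by Gossner and Tomala [7] for a class of signals, and computed in [8], [9] for particular games. Related results appear in [10] for the signals that leave the stage minmax unchanged, in [11] for punishers with a mediator, and in [12] for punishers with a secure link. Valizadeh and Gohari [13] extended [7] to a team that does not see the opponent's signal.

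The formulas of [7], [13] require the law of the opponent's signal to be independent of his own action. He can then play a myopic best reply, and the team knows in advance how much secrecy it will produce. This excludes any opponent who chooses whom to watch, pays for an inspection, or learns from his own payoff. Such an opponent trades current payoff against information, and the team's budget is under his control. To our knowledge, the minmax has remained open in this case, even for a team that observes everything. In this paper we determine it (Theorem IV.1). For a team that observes the actions, it equals

$$
\sup_{\lambda\ge0}\ \min_{P\in\Delta(\mathcal A)}\ \max_{b\in\mathcal B}\ \Big(g(P,b)+\lambda\big[C(P)-H_{P,b}(A|S)\big]\Big),
$$

where $g$ is the opponent's payoff, $b$ his action, $S$ his signal, $A\sim P$ the team's action profile, and $C$ is Wyner's common information [14].

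```
                    A_t                    B_t
  +--------+ ---------------> +-----+ <--------- +----------+
  |  Team  |                  |  T  |            | Opponent |
  +--------+ <--------------- +-----+ ---------> +----------+
                (A_t, Z_t)                 S_t
```
*Fig. 1. The opponent's action $B_t$ affects both the payoff and the monitoring channel $\mathcal T(z,s|a,b)$.*

Sec. II sets up the model. Sec. III gives bounds for arbitrary monitoring, and Sec. IV shows that they coincide in three cases. Sec. V solves a game with costly monitoring, and Sec. VI concludes. Complete proofs are in App. A–F.

## II. System Model

The game is shown in Fig. 1. All alphabets are finite, logarithms are in base 2, and $\Delta(\mathcal X)$ is the set of probability distributions on $\mathcal X$. The team has $N$ members, with action profiles $\mathcal A=\mathcal A_1\times\dots\times\mathcal A_N$. The opponent has action set $\mathcal B$ and payoff $g:\mathcal A\times\mathcal B\to\mathbb R$, which the team wants to minimize. Let $G=\max|g|$.

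At stage $t$, the actions $A_t$ and $B_t$ are chosen simultaneously, and signals $(Z_t,S_t)$ are drawn from $\mathcal T(z,s|A_t,B_t)$. Every team member observes $Y_t=(A_t,Z_t)$. The opponent observes $O_t=(B_t,S_t)$. There is no mediator and no initial shared secret.

**Definition II.1.** A team strategy $\sigma$ and an opponent strategy $\tau$ are sequences of maps

$$
\sigma_t:\mathcal Y^{t-1}\to\Delta(\mathcal A_1)\times\dots\times\Delta(\mathcal A_N),\qquad
\tau_t:\mathcal O^{t-1}\to\Delta(\mathcal B).
$$

The members randomize independently given their common history. The average payoff is $\gamma_T(\sigma,\tau)=\frac1T\sum_{t=1}^T\mathbb E\,g(A_t,B_t)$.

**Definition II.2.** Let $v\in\mathbb R$.

- The level $v$ is *achievable* if for every $\varepsilon>0$ there are $\sigma$ and $\bar T$ such that $\gamma_T(\sigma,\tau)\le v+\varepsilon$ for all $\tau$ and all $T\ge\bar T$.
- The level $v$ is *defendable* if for every $\varepsilon>0$ and every $\sigma$ there are $\tau$ and $\bar T$ such that $\gamma_T(\sigma,\tau)\ge v-\varepsilon$ for all $T\ge\bar T$.

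A level that is both achievable and defendable is the *minmax*.

## III. Achievability and Converse Results

As in [7], a *correlation system* is a distribution $Q(w,a)=Q(w)\prod_iQ(a_i|w)$, where $W$ is a finite auxiliary random variable. An action $b$ extends it to $Q(w,a)\mathcal T(z,s|a,b)$. Under this law we define

$$
g(Q,b)=\mathbb E\,g(A,b),\qquad D(Q,b)=H(A,Z|S)-I(W;A).\tag{1}
$$

The first term of $D$ is the secrecy produced in one stage, and the second is the secrecy spent on correlation. Since $W-A-(Z,S)$ is a Markov chain,

$$
D(Q,b)=H(W,Y|S)-H(W).\tag{2}
$$

Also $|D|\le\rho:=\log|\mathcal Y|$. Both functions in (1) are extended linearly to $\beta\in\Delta(\mathcal B)$.

They depend on $Q$ only through the law of $A$ and $H(A|W)$. By Carathéodory's theorem, every system can therefore be replaced by one in the compact set $\mathbb Q$ of systems with $|\mathcal W|=|\mathcal A|+1$. Both functions are continuous on $\mathbb Q$.

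We write $\beta\sim\beta'$ when the team cannot distinguish two mixed actions, that is,

$$
\sum_b\beta(b)\mathcal T(z|a,b)=\sum_b\beta'(b)\mathcal T(z|a,b)\quad\text{for all }(a,z).
$$

For $\lambda\ge0$, let

$$
\varphi^-(\lambda)=\min_{Q\in\mathbb Q}\ \max_{b\in\mathcal B}\ \big(g(Q,b)-\lambda D(Q,b)\big),\tag{3}
$$

$$
\varphi^+(\lambda)=\min_{Q\in\mathbb Q}\ \max_{\beta\sim\beta'}\ \big(g(Q,\beta)-\lambda D(Q,\beta')\big),\tag{4}
$$

and let $v^\pm=\sup_{\lambda\ge0}\varphi^\pm(\lambda)$. Denote by $v_{\rm cor}$ and $v_{\rm ind}$ the minmax of the stage game with correlated and with independent team actions.

**Theorem III.1 (Arbitrary Monitoring).**

1) We have $v_{\rm cor}\le v^-\le v^+\le v_{\rm ind}$.

2) The level $v^+$ is achievable.

3) For every $\lambda\ge0$ and every $\sigma$, there is a pure strategy $\tau$ such that $\gamma_T(\sigma,\tau)\ge\varphi^-(\lambda)$ for all $T$. Hence $v^-$ is defendable.

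For part 1, note that $\varphi^-(0)=v_{\rm cor}$, that (4) allows $\beta=\beta'$, and that $D\ge0$ when $W$ is constant. Part 2 is proved in App. A–D and part 3 in App. E.

**Remark III.2.** If $v^-=v^+$, this number is the minmax. It is then also a lower bound for, and the limit of, the minmax of the $T$-stage games and of the $\theta$-discounted games as $\theta\to1$. Indeed, the discounted payoff is the weighted average $(1-\theta)^2\sum_TT\theta^{T-1}\gamma_T$.

**Remark III.3.** The bound $v^-$ can be written with an information constraint, as in [1]. For a reply rule $b(\cdot):\mathbb Q\to\mathcal B$, let $\mathcal F_{b(\cdot)}$ be the closed convex hull of the points $\big(g(Q,b(Q)),D(Q,b(Q))\big)$. Then

$$
v^-=\sup_{b(\cdot)}\ \min\{\gamma:\ (\gamma,d)\in\mathcal F_{b(\cdot)},\ d\ge0\}.\tag{5}
$$

To see this, write the $\min_Q\max_b$ in (3) as $\max_{b(\cdot)}\inf_Q$, exchange the two suprema, and apply the minimax theorem to $\gamma-\lambda d$ on the compact convex set $\mathcal F_{b(\cdot)}$.

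The multiplier $\lambda$ is the price of a secret bit. In the converse, the opponent maximizes his payoff net of the value of the secrecy he leaves to the team. The entropy identity used there comes from [7]. In the achievability proof, the team stores secret bits and lowers the price as its stock grows. This control rule is in the spirit of approachability [15] and of drift-plus-penalty methods [16].

Hashing was introduced into this problem in [13], and our doubly exponential union bound follows [17]. Indistinguishable mixed actions are a standard tool in partial monitoring [11], [18]. In [19], key lengths are chosen after estimating an adversary's actions, but that adversary has no payoff and cannot react to his observations.

## IV. Optimal Solutions for Particular Cases

For $P\in\Delta(\mathcal A)$, Wyner's common information $C(P)$ is the minimum of $I(W;A)$ over the systems in which $A\sim P$. The other terms in (3) depend only on $P$, so

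$$
v^-=\sup_{\lambda\ge0}\ \min_{P\in\Delta(\mathcal A)}\ \max_{b\in\mathcal B}\ \Big(g(P,b)+\lambda\big[C(P)-H_{P,b}(A,Z|S)\big]\Big).\tag{6}
$$

We show that (6) is the minmax in three cases.

### A. Observed Actions: $Z$ Determines $B$

**Theorem IV.1 (Observed Actions).** If the team observes the opponent's action, then for every payoff $g$ and every channel $\mathcal T$ the minmax exists and equals (6).

*Proof.* Here $\beta\sim\beta'$ forces $\beta=\beta'$. The expression in (4) is then linear in $\beta$, so it is maximal at a pure action. Hence $\varphi^+=\varphi^-$, and Theorem III.1 applies. ∎

For both $Z=B$ and $Z=(B,S)$, the entropy in (6) equals $H_{P,b}(A|S)$. This gives the formula of Sec. I, and shows that seeing the opponent's signal does not help the team.

If the law of $S$ does not depend on $b$, neither does $D$. The myopic best reply is then an optimal rule in (5), and we recover the theorems of [7] and [13] on secret correlation.

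### B. Detectable Monitoring: $\beta\sim\beta'$ Implies $D(\cdot,\beta)=D(\cdot,\beta')$

**Theorem IV.2 (Detectable Monitoring).** If $D(Q,\beta)=D(Q,\beta')$ for all $Q$ whenever $\beta\sim\beta'$, then the minmax exists and equals (6).

*Proof.* Replace $\beta'$ by $\beta$ in (4) and argue as above. ∎

The hypothesis holds when the vectors $(\mathcal T(z|a,b))_{a,z}$, $b\in\mathcal B$, are linearly independent, however noisy $Z$ is. It also holds when $\mathcal T$ depends on $b$ only through a sensor setting that $Z$ reveals. The team need not observe the payoffs.

### C. Free Monitoring: $\mathcal B=\mathcal J\times\mathcal M$

**Theorem IV.3 (Free Monitoring).** Suppose that $b=(j,m)$, that $g$ depends only on $(a,j)$, and that $\mathcal T$ depends only on $(a,m)$. Then the minmax exists and equals (6), even if the team learns nothing about $m$.

*Proof.* The maximum in (4) is at most $\max_jg(Q,j)-\lambda\min_mD(Q,m)$, which is the maximum in (3). ∎

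By (5), the team's problem is then to minimize the average of $\max_jg(P,j)$ over time-sharings of distributions $P$, subject to a nonnegative average of $\min_mH_{P,m}(A,Z|S)-C(P)$.

## V. Costly Monitoring

Two team members choose bits $a_1,a_2$. The opponent chooses a guess $j\in\{0,1\}$ and an inspection decision $m\in\{0,1\}$. His payoff is

$$
g=-\mathbf 1\{a_1=a_2\ne j\}-\kappa m,\qquad\kappa\ge0.
$$

He observes $S=A$ if $m=1$, and nothing otherwise. Here $v_{\rm ind}=-1/4$ and $v_{\rm cor}=-1/2$.

**Theorem V.1 (Costly Monitoring).**

1) If $Z=B$, the minmax is $-\min\{\tfrac12,\tfrac14+\kappa\}$.

2) Against any team strategy that depends only on the team's own past actions, the opponent obtains at least $-\tfrac14-\tfrac\kappa2$ in every $T$-stage game.

The proof is in App. F. For $\kappa=1/8$, the minmax is $-3/8$, and the example has three consequences.

- Myopic replies are not optimal. An opponent who never inspects can be held to $-1/2$, because one secret bit then lasts forever.
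- The team must react to the opponent. Strategies that ignore his actions, which suffice in [7], [13], cannot hold him below $-5/16$.
- Some hypothesis on what the team observes is needed. If $Z$ is constant, (6) still equals $-3/8$, but no level below $-5/16$ is achievable.

## VI. Conclusion

When the punishers observe the actions, the minmax of a repeated game is given by (6), for every monitoring structure of the punished player. The formula is obtained by pricing an information constraint, and it extends to detectable monitoring and to free monitoring. When monitoring is both costly and hidden, we obtain only the bounds of Theorem III.1. Teams whose members receive different signals are not treated here.

## Appendix

For a system $Q$, let

$$
M(Q,\lambda)=\max_{\beta\sim\beta'}\big(g(Q,\beta)-\lambda D(Q,\beta')\big).
$$

The set of pairs $\beta\sim\beta'$ is compact and does not depend on $Q$, so $M$ is continuous. We say that $Q$ has *full support* if every $a\in\mathcal A$ has positive probability.

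### A. Estimating the Information Constraint

**Lemma A.1.** Let $Q$ have full support and let $\lambda\ge0$. There is a function $d:\mathcal Y\to\mathbb R$ whose mean $\bar d(b)=\mathbb E_{Q,b}\,d(Y)$ satisfies, for all $b$,

$$
\bar d(b)\le D(Q,b),\qquad g(Q,b)\le M(Q,\lambda)+\lambda\bar d(b).\tag{7}
$$

*Proof.* For $\lambda=0$, take $d=-\rho$. For $\lambda>0$, (7) is a finite system of linear inequalities in $d$. Let $P_b$ be the law of $Y$ under $(Q,b)$. If the system has no solution, Farkas' lemma gives $\beta,\beta'\in\mathbb R_+^{\mathcal B}$ such that

$$
\sum_b\beta(b)P_b=\sum_b\beta'(b)P_b,\qquad
\sum_b\beta'(b)D(Q,b)+\sum_b\beta(b)\frac{M(Q,\lambda)-g(Q,b)}{\lambda}<0.
$$

By the equality, $\beta$ and $\beta'$ have the same total mass. By the strict inequality this mass is positive, so we normalize it to 1. Since $Q$ has full support, the equality gives $\beta\sim\beta'$. The inequality then reads $g(Q,\beta)-\lambda D(Q,\beta')>M(Q,\lambda)$, a contradiction. ∎

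### B. Playing Without a Key

The opponent may be able to keep the team's stock empty. The next lemma shows that independent actions suffice in that situation.

**Lemma B.1.** For every $\varepsilon>0$, there are $\Lambda>0$ and a full-support system $Q_0$ with constant $W$ such that $M(Q_0,\Lambda)\le v^++\varepsilon$.

*Proof.* Let $\mathcal B_0$ be the set of actions $b$ for which $Y$ is a function of $S$ when $A$ is uniform. We use two facts.

- If $b\in\mathcal B_0$, then $D(Q,b)=-I(W;A)$ for every $Q$.
- If $Q$ has full support and constant $W$, then $D(Q,b)=H(Y|S)\ge0$, with equality exactly when $b\in\mathcal B_0$.

Let $\mathcal R_0$ be the compact set of pairs $\beta\sim\beta'$ with $\beta'$ supported on $\mathcal B_0$. We first find a full-support $Q_0$ with constant $W$ such that

$$
g(Q_0,\beta)\le v^++\varepsilon/2\quad\text{for all }(\beta,\beta')\in\mathcal R_0.\tag{8}
$$

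If $\mathcal R_0$ is empty, the uniform distribution will do. Otherwise, let $Q_\lambda$ attain the minimum in (4). By the first fact,

$$
\max_{\mathcal R_0}g(Q_\lambda,\beta)+\lambda I_{Q_\lambda}(W;A)\le v^+.
$$

A limit point of $Q_\lambda$ as $\lambda\to\infty$ therefore has $I(W;A)=0$ and $\max_{\mathcal R_0}g\le v^+$. Its action distribution is a product, since $A$ is independent of $W$ and is a product given $W$. Perturbing each factor slightly gives (8).

Suppose now that no $\Lambda$ works for this $Q_0$. Then there are $\Lambda_k\to\infty$ and $\beta_k\sim\beta_k'$ with

$$
g(Q_0,\beta_k)-\Lambda_kD(Q_0,\beta_k')>v^++\varepsilon.
$$

Since $D(Q_0,\cdot)\ge0$, this forces $g(Q_0,\beta_k)>v^++\varepsilon$ and $D(Q_0,\beta_k')\to0$. By the second fact, a limit point of $(\beta_k,\beta'_k)$ lies in $\mathcal R_0$. This contradicts (8). ∎

### C. Key Extraction Against an Adaptive Opponent

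Fix a system $Q$ with $W$ uniform on $\{0,1\}^r$, $r\ge0$, and a function $d$ with $\bar d(b)\le D(Q,b)$ for all $b$. Fix $\eta$ with $1/\eta\in\mathbb N$, and let $n$ be a multiple of $1/\eta$.

Consider $n$ stages in which $W_1,\dots,W_n$ are independent and uniform, $A_t$ is drawn from $Q(\cdot|W_t)$, and the opponent uses a pure strategy $B_t=\tau_t(O^{t-1})$. Let $\hat d$ be the point of $[-\rho,\rho]$ nearest to $\frac1n\sum_td(Y_t)$, and define

$$
\delta=\eta\lfloor\hat d/\eta\rfloor-3\eta,\qquad\ell=n\max\{0,\,r+\delta\}.\tag{9}
$$

The number $\ell$ is an integer, $|\delta|\le\rho+4$, and $\delta$ takes at most $2\rho/\eta+2$ values.

**Lemma C.1.** There are numbers $\xi_n\to0$ and maps $f_n$, with $f_n(w^n,y^n)\in\{0,1\}^{\ell(y^n)}$, such that for all large $n$ and all pure $\tau$:

1) $\mathbb E\,\delta\ge\mathbb E\big[\frac1n\sum_t\bar d(B_t)\big]-7\eta$.

2) The law of $(O^n,\delta,f_n(W^n,Y^n))$ is within $\xi_n$ in total variation of the law of $(O^n,\delta,K)$, where $K$ is uniform on $\{0,1\}^\ell$ given $(O^n,\delta)$.

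The maps, the numbers $\xi_n$ and the threshold on $n$ do not depend on $\tau$.

*Proof.* Put $U_t=(W_t,Y_t)$, and let $p_b$ be the law of $(U,S)$ under $(Q,b)$. The probability of $(u^n,o^n)$ is $\prod_t\mathbf 1\{b_t=\tau_t(o^{t-1})\}\,p_{b_t}(u_t,s_t)$. The posterior of $U^n$ given $O^n=o^n$ is therefore

$$
R(u^n|o^n)=\prod_tp_{b_t}(u_t|s_t),
$$

which does not depend on $\tau$.

*Concentration.* By (2), the two sequences

$$
-\log p_{B_t}(U_t|S_t)-r-D(Q,B_t)\qquad\text{and}\qquad d(Y_t)-\bar d(B_t)
$$

are martingale differences for the filtration generated by $(U^t,O^t)$. They are bounded by a constant $\Gamma$ that does not depend on $n$ or $\tau$. Let $\mathcal E$ be the event that both averages over the block lie in $[-\eta,\eta]$. Chebyshev's inequality gives $\mathbb P(\mathcal E^c)\le2\Gamma^2/(n\eta^2)$.

Let $\bar D=\frac1n\sum_tD(Q,B_t)\in[-\rho,\rho]$. On $\mathcal E$ we have $\frac1n\sum_td(Y_t)\le\bar D+\eta\le\rho+\eta$. Hence

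$$
\frac1n\sum_t\bar d(B_t)-2\eta\le\hat d\le\bar D+\eta,
\qquad\text{so}\qquad
\frac1n\sum_t\bar d(B_t)-6\eta\le\delta\le\bar D-2\eta.\tag{10}
$$

Outside $\mathcal E$, the lower bound on $\delta$ fails by at most $2\rho$. Part 1 follows for large $n$.

On $\mathcal E$ we also have $-\frac1n\log R(U^n|O^n)\ge r+\bar D-\eta\ge r+\delta+\eta$, by (10). Therefore

$$
\mathbb P\big(\ell>0,\ R(U^n|O^n)>2^{-\ell-n\eta}\big)\le\mathbb P(\mathcal E^c).\tag{11}
$$

*Hashing.* Draw the values $f_n(u^n)$ independently and uniformly in $\{0,1\}^{\ell(y^n)}$. Fix a sequence $o^n$ for which $R$ is defined, a value of $\delta$ with $\ell>0$, and a string $k\in\{0,1\}^\ell$. Let $\mathcal L$ be the set of $u^n$ that give this value of $\delta$ and satisfy $R(u^n|o^n)\le2^{-\ell-n\eta}$. The sum

$$
F=\sum_{u^n\in\mathcal L}R(u^n|o^n)\,\mathbf 1\{f_n(u^n)=k\}
$$

has independent terms in $[0,2^{-\ell-n\eta}]$. Its mean is $2^{-\ell}R(\mathcal L|o^n)$ and its variance is at most $2^{-2\ell-n\eta}$. Bernstein's inequality gives

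$$
\mathbb P\big(|F-\mathbb EF|>2^{-\ell}/n\big)\le2\exp\big(-2^{n\eta}/(3n^2)\big).
$$

The number of triples $(o^n,\delta,k)$ is only exponential in $n$. So for large $n$, one map $f_n$ satisfies $|F-\mathbb EF|\le2^{-\ell}/n$ for all of them. Fix this map.

For given $(o^n,\delta)$ with $\ell>0$, the sequences in $\mathcal L$ contribute at most $1/n$ to the $L^1$ distance in part 2. The other sequences contribute at most twice their posterior mass. Values of $\delta$ with $\ell=0$ contribute nothing. Summing over $\delta$, averaging over $O^n$ and using (11) proves part 2 with

$$
\xi_n=\frac{\rho/\eta+1}{n}+\frac{2\Gamma^2}{n\eta^2}.\qquad∎
$$

### D. Achievability of Theorem III.1

Fix $\varepsilon>0$. The parameters are chosen in the following order.

1. Take $Q_0$ and $\Lambda$ from Lemma B.1, and put $r_0=0$.
2. Take an integer $J\ge1$ with $\Lambda(\rho+4)/J\le\varepsilon$. Put $\lambda_j=\Lambda(1-j/J)$ for $0\le j\le J$.
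3. For $1\le j\le J$, take a full-support system $Q_j$ with $W$ uniform on $\{0,1\}^{r_j}$ and $M(Q_j,\lambda_j)\le v^++\varepsilon$. To obtain it, perturb a minimizer of (4) so that it has full support and dyadic weights $Q(w)$. Then split each value of $W$ into equally likely copies, which changes neither $g$ nor $D$.
4. For $0\le j\le J$, take $d_j$ from Lemma A.1 applied to $(Q_j,\lambda_j)$. Put $\omega=\max\{\rho+4,r_1,\dots,r_J\}$.
5. Take $\eta$ with $1/\eta\in\mathbb N$ and $7\Lambda\eta\le\varepsilon$. Take an integer $L$ with $\Lambda J\omega/L\le\varepsilon$.
6. Take a multiple $n$ of $1/\eta$ such that Lemma C.1 holds for every $(Q_j,d_j)$, with a common error $\xi_n$ satisfying $2GL\xi_n\le\varepsilon$.

The team plays $L$ blocks of length $n$. After $k$ blocks it holds a string $V_k$ of $ne_k$ bits, which is a function of its common history. The string $V_0$ is empty.

- *Price.* Define $j(e)=\min\{J,\lfloor e/\omega\rfloor\}$ and $\lambda(e)=\lambda_{j(e)}$. Block $k+1$ uses the index $j=j(e_k)$.
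- *Actions.* The team removes the first $nr_j$ bits of $V_k$ and reads them as $W_1,\dots,W_n$. There are enough bits, because $r_0=0$ and $e_k\ge\omega\ge r_j$ when $j\ge1$. At stage $t$ of the block, member $i$ draws his action privately from $Q_j(a_i|W_t)$.
- *Key update.* The team computes $\delta_{k+1}$ from (9), with $d=d_j$ and $r=r_j$. It appends $f_n(W^n,Y^n)$ to the unused bits, which gives $V_{k+1}$.

By (9), $e_{k+1}-e_k=\max\{-r_j,\delta_{k+1}\}$. Hence

$$
e_{k+1}-e_k\ge\delta_{k+1},\qquad|e_{k+1}-e_k|\le\rho+4\le\omega.\tag{12}
$$

Against this strategy the opponent has a pure best reply in the $nL$-stage game, so we fix a pure $\tau$.

*Ideal process.* Consider the process in which each appended string is replaced by a fresh uniform string of the same length. In both the real and the ideal process, the state $(O^{nk},\delta^k,V_k)$ is a Markov chain in $k$. Let $\nu_k$ be its real law and $\mu_k$ its ideal law.

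We claim that under $\mu_k$, the string $V_k$ is uniform given $(O^{nk},\delta^k)$. This holds for $k=0$. If it holds for $k$, then given $(O^{nk},\delta^k)$ the index $j$ is fixed, $W^n$ is uniform, and the unused bits are uniform and independent of the whole next block. Appending fresh bits gives the claim for $k+1$.

The same observation shows that the next block meets the hypotheses of Lemma C.1. By part 2 of that lemma, a real transition and an ideal transition from $\mu_k$ give laws within $\xi_n$ of each other. Markov kernels do not increase total variation, so

$$
\|\nu_k-\mu_k\|_{\rm tv}\le k\xi_n.
$$

The expected average payoff of block $k+1$ is the same function of the state in both processes, and is bounded by $G$. Its real and ideal expectations therefore differ by at most $2GL\xi_n\le\varepsilon$.

*Payoff in the ideal process.* Let $\Psi(e)=\int_0^e\lambda(u)\,du$, so that $0\le\Psi\le\Lambda J\omega$. Let $\mathbb E_k$ denote the ideal expectation given $(O^{nk},\delta^k)$, and let $j=j(e_k)$. With sums taken over block $k+1$,

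$$
\mathbb E_k\Big[\frac1n\sum_tg(A_t,B_t)\Big]=\mathbb E_k\Big[\frac1n\sum_tg(Q_j,B_t)\Big]\tag{13}
$$

$$
\le v^++\varepsilon+\lambda_j\,\mathbb E_k\Big[\frac1n\sum_t\bar d_j(B_t)\Big]\tag{14}
$$

$$
\le v^++2\varepsilon+\lambda(e_k)\,\mathbb E_k[e_{k+1}-e_k]\tag{15}
$$

$$
\le v^++3\varepsilon+\mathbb E_k[\Psi(e_{k+1})-\Psi(e_k)].\tag{16}
$$

Eq. (13) holds because $W_t$ is independent of the opponent's past, so that $A_t$ is independent of $B_t$.

Eq. (14) is (7), with $M(Q_j,\lambda_j)\le v^++\varepsilon$.

Eq. (15) uses part 1 of Lemma C.1, the first bound in (12), and $7\Lambda\eta\le\varepsilon$.

Eq. (16) uses the second bound in (12). Between $e_k$ and $e_{k+1}$, the price differs from $\lambda(e_k)$ by at most $\Lambda/J$, so the error is at most $\Lambda(\rho+4)/J\le\varepsilon$.

We average over the $L$ blocks. The terms in $\Psi$ telescope and contribute at most $\Lambda J\omega/L\le\varepsilon$. Returning to the real process costs one more $\varepsilon$. Thus $\gamma_{nL}(\sigma,\tau)\le v^++5\varepsilon$ for every $\tau$.

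*Infinite horizon.* The team discards its history and restarts every $nL$ stages. Given the history at a restart, the opponent's continuation is a strategy of the $nL$-stage game, so the same bound applies to each period. For all $T$ and $\tau$,

$$
\gamma_T(\sigma,\tau)\le v^++5\varepsilon+\frac{2GnL}{T}.
$$

Hence $v^+$ is achievable. ∎

### E. Converse of Theorem III.1

Fix $\sigma$ and $\lambda$. We define a pure strategy $\tau$ by induction on $t$. Suppose that $\tau_1,\dots,\tau_{t-1}$ are defined, and let $o^{t-1}$ have positive probability. Take as auxiliary random variable $W=Y^{t-1}$, with its conditional law given $o^{t-1}$, and set $Q_t(a|w)=\sigma_t(w)(a)$. This defines a correlation system $Q_t$ that is known to the opponent. He plays an action

$$
B_t\in\arg\max_b\big(g(Q_t,b)-\lambda D(Q_t,b)\big).
$$

Given $O^{t-1}$, the action $B_t$ is fixed, and $(Y^{t-1},Y_t,S_t)$ has the law of $(W,Y,S)$ under $(Q_t,B_t)$. For every $T$,

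$$
T\gamma_T(\sigma,\tau)=\sum_{t=1}^T\mathbb E\,g(Q_t,B_t)\ \ge\ T\varphi^-(\lambda)+\lambda\sum_{t=1}^T\mathbb E\,D(Q_t,B_t)\tag{17}
$$

$$
=T\varphi^-(\lambda)+\lambda\sum_{t=1}^T\big(H(Y^t|O^t)-H(Y^{t-1}|O^{t-1})\big)\tag{18}
$$

$$
=T\varphi^-(\lambda)+\lambda H(Y^T|O^T)\ \ge\ T\varphi^-(\lambda).\tag{19}
$$

Eq. (17) follows from the choice of $B_t$, since $Q_t$ has the same $g$ and $D$ as some element of $\mathbb Q$.

Eq. (18) is identity (2), averaged over $O^{t-1}$.

Eq. (19) holds because the sum telescopes and entropy is nonnegative.

Choosing $\lambda$ with $\varphi^-(\lambda)\ge v^--\varepsilon$ shows that $v^-$ is defendable. ∎

### F. Proof of Theorem V.1

Let $\pi(Q)=\min\{Q(A=00),Q(A=11)\}$. The best guess gives the payoff $-\pi(Q)-\kappa m$. We have $D=H(A|W)$ if $m=0$, and $D=-I(W;A)$ if $m=1$. These values are the same for $Z=B$ and for constant $Z$. Hence

$$
-\varphi^-(\lambda)=\max_{Q\in\mathbb Q}\Big(\pi(Q)+\min\{\lambda H(A|W),\ \kappa-\lambda I(W;A)\}\Big).\tag{20}
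$$

*Part 1.* If $\lambda\ge\kappa/2$, independent uniform bits give the value $\frac14+\kappa$ in (20). If $\lambda\le\kappa/2$, a uniform bit $W=A_1=A_2$ gives $\frac12$. So $v^-\le-\min\{\frac12,\frac14+\kappa\}$, and $v^-$ is the minmax by Theorem IV.1.

Conversely, $v^-\ge\varphi^-(0)=-\frac12$. An opponent who always inspects knows the team's history, and so faces a known product distribution at each stage. Such a distribution has $\pi\le\frac14$, so he obtains at least $-\frac14-\kappa$.

*Part 2.* The law of $A^T$ does not depend on $\tau$. Given $A^{t-1}$, let the two members play 1 with probabilities $\frac12+x_t$ and $\frac12+x_t'$. Put $c=\frac1T\sum_t\mathbb E[x_tx_t']$.

An opponent who never inspects and guesses uniformly obtains $-\frac14-c$.

An opponent who always inspects knows $(x_t,x'_t)$. With the best guess, he loses with probability

$$
\tfrac14+x_tx_t'-\tfrac12|x_t+x_t'|\ \le\ \tfrac14-x_tx_t',
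$$

because $4x_tx_t'\le(x_t+x_t')^2\le|x_t+x_t'|$. He therefore obtains at least $-\frac14+c-\kappa$.

The better of these two payoffs is at least their average, which is at least $-\frac14-\frac\kappa2$. ∎
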